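\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\BB}{{\cal B}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\title{A unit theorem for matrix algebras of reduced degree at least three, and relations among generic units}
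\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in purely group theoretical terms, the groups commensurable with the group of norm one units of an order in $M_n(D)$, where $D$ is a finite dimensional rational division algebra and $n\ge 3$. We also give an explicit finite set of relations among elementary units. These relations define a subgroup of finite index up to a finite kernel if $n\ge4$, and they do so among residually finite groups if $n=3$. The results apply to the integral group rings of all non-abelian finite simple groups and of all nilpotent groups of odd order.
\end{abstract}

The unit group $\Z G^*$ of the integral group ring of a finite group $G$ is arithmetic and hence finitely presented. Two programmes try to turn this existence statement into a description. The first asks for generators and relations (Problems 23 and 17 in \cite{Seh}). Much is known about generators: unless $\Q G$ has one of the so-called exceptional components, central units and unipotent units of a standard form generate a subgroup of finite index \cite{RS,JL,JRbook}. Jespers, Pita, del R\'{\i}o, Ruiz and Zalesskii \cite{JPRRZ} pointed out the absence of any general result on the relations among these generators.

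The second programme is due to Kleinert \cite{Kl}. A {\em generic unit group} of a simple finite dimensional rational algebra is a subgroup of finite index in the group of elements of reduced norm one of an order. A {\em unit theorem} for the algebra is a purely group theoretical definition of a class of groups containing almost all its generic unit groups. The smaller the class, the better the theorem. The finite groups $G$ for which $\Z G^*$ is virtually a direct product of free groups were determined in \cite{JR}, and those for which it is virtually a direct product of free-by-free groups in \cite{JPRRZ}. Corveleyn, Janssens and Temmerman \cite{CJT1,CJT2} have recently treated the groups all of whose matrix components are exceptional. All these groups are metabelian, and their matrix components have the form $M_2(D)$. For larger matrices the unit groups have no infinite normal subgroups of infinite index, so they cannot be built from free groups in this way. The unit theorems available there, such as the one for property (T) in \cite{BJJKT}, use classes which contain many other groups.

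In this paper we address both programmes for every algebra $M_n(D)$ with $n\ge 3$. The class that we obtain is as small as possible: up to finite index it contains nothing but the generic unit groups. Some terminology is needed to describe it.

\medskip

We write $(x,y)=xyx\inv y\inv$. Let $n\ge3$. A {\em Steinberg system of size $n$} in a group $\Gamma$ is a family of non-trivial finitely generated free abelian subgroups $X_{ij}$, for $1\le i\ne j\le n$, such that
\begin{itemize}
\item[(S1)] $(X_{ij},X_{kl})=1$ if $j\ne k$ and $i\ne l$;
\item[(S2)] if $i,j,k$ are distinct, $1\ne x\in X_{ij}$ and $1\ne y\in X_{jk}$, then $1\ne(x,y)\in X_{ik}$.
\end{itemize}
If $n=3$ we also require two associative laws, for every ordering $i,j,k$ of the indices:
\begin{itemize}
\item[(S3)] $(a,(b,((x,c),d)))=(((a,(b,x)),c),d)$ for $a\in X_{ij}$, $b\in X_{ji}$, $x\in X_{ik}$, $c\in X_{kj}$, $d\in X_{jk}$;

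$(((a,b),(c,d)),e)=(a,((b,c),(d,e)))$ for $a,d\in X_{ij}$, $b,e\in X_{jk}$, $c\in X_{ki}$.
\end{itemize}
Nothing is assumed about the group generated by $X_{ij}$ and $X_{ji}$. The maps $x\mapsto(a,(b,x))$, with $a\in X_{12}$ and $b\in X_{21}$, span a subspace of $\End_\Q(X_{1n}\otimes\Q)$. This subspace turns out to be a division algebra (Lemma~\ref{Coord}). If it is isomorphic to $D$ we say that the system is {\em over $D$}. We call the system {\em exhaustive} if, for every $N\ge1$, the powers $X_{ij}^N$ generate a subgroup of finite index in $\Gamma$. Following \cite{JPRRZ}, a group is {\em virtually indecomposable} if none of its subgroups of finite index is a direct product of two infinite groups.

Next let $\OO$ be an order in $D$ with $\Z$-basis $\BB$, and let $m\ge1$. We define a group $P_n(\OO,m)$ with generators $y_{ij}(b)$, for $i\ne j$ and $b\in\BB$. If $a=\sum c_bb\in\OO$ then $y_{ij}(a)$ stands for $\prod y_{ij}(b)^{c_b}$. The relations are the following, for $a,b,c\in\BB$.
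\begin{itemize}
\item[(R1)] $(y_{ij}(a),y_{kl}(b))=1$ if $j\ne k$ and $i\ne l$.
\item[(R2)] $(y_{ij}(a),y_{jk}(b))=y_{ik}(mab)$ if $i,j,k$ are distinct.
\item[(R3)] $(u(a),v(b))$ commutes with $u(c)$ and $v(c)$, where $i,j,k$ are distinct and
$$u(a)=y_{ij}(a)y_{ik}(a)\inv,\qquad v(b)=y_{ji}(b)y_{ki}(b).$$
\end{itemize}
The number of relations does not depend on $m$. Let $E_n(m\OO)$ denote the group generated by the units $1+mbe_{ij}$, where the $e_{ij}$ are the matrix units. It is a generic unit group of $M_n(D)$.

\begin{maintheorem}\label{Main}
Let $D$ be a finite dimensional rational division algebra and $n\ge3$. The following conditions on a group $\Gamma$ are equivalent.
\begin{itemize}
\item[(A)] Some subgroup of finite index of $\Gamma$ is isomorphic to a generic unit group of $M_n(D)$.
\item[(B)] $\Gamma$ is residually finite and has an exhaustive Steinberg system of size $n$ over $D$.
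\item[(C)] $\Gamma$ is residually finite and virtually indecomposable, and some subgroup of finite index is generated by a Steinberg system of size $n$ over $D$.
\item[(D)] $\Gamma$ is residually finite, and some subgroup of finite index is an infinite epimorphic image of $P_n(\OO,m)$, for an order $\OO$ in $D$ and an integer $m\ge 1$.
\end{itemize}
\end{maintheorem}

No linearity is assumed in (B), (C) or (D). We prove more generally that in {\em any} residually finite group, suitable powers of {\em any} Steinberg system generate a generic unit group (Theorem~\ref{Powers}). For $n\ge4$ this holds up to a finite centre without residual finiteness.

\begin{maintheorem}\label{Relations}
The assignment $y_{ij}(b)\mapsto 1+mbe_{ij}$ defines an epimorphism $P_n(\OO,m)\to E_n(m\OO)$. If $n\ge4$ then its kernel is finite. If $n=3$ then the induced epimorphism from the largest residually finite quotient of $P_3(\OO,m)$ has finite kernel.
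\end{maintheorem}

For $m\ge3$ the group $E_n(m\OO)$ is torsion-free. So for $n\ge 4$ it is exactly the quotient of $P_n(\OO,m)$ by its largest finite normal subgroup. For $n=3$ the passage to a residually finite quotient cannot be avoided (Remark~\ref{Three}).

\begin{maincorollary}\label{GroupRings}
The following conditions on a finite group $G$ are equivalent.
\begin{itemize}
\item[(a)] $\Z G^*$ has a subgroup of finite index which is the direct product of a free abelian group and finitely many groups with exhaustive Steinberg systems.
\item[(b)] Every simple quotient of $\Q G$ is a field, a totally definite quaternion algebra, or of the form $M_n(D)$ with $n\ge3$.
\end{itemize}
Assume that they hold. Let $M_{n_s}(D_s)$ run through the components of the third kind, let $\OO_s$ be an order in $D_s$, and choose $m\ge3$ with $mM_{n_s}(\OO_s)\subseteq\Z G$ for all $s$. Then $Z(\Z G)^*\times\prod_sE_{n_s}(m\OO_s)$ has finite index in $\Z G^*$, and Theorem~\ref{Relations} gives the relations of each factor $E_{n_s}(m\OO_s)$.

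The conditions hold for the non-abelian simple groups, the symmetric groups of degree at least $5$ and the nilpotent groups of odd order.
\end{maincorollary}

These results do not settle either programme completely. We obtain nothing new for the algebras $D$ and $M_2(D)$, and we do not compute the finite kernels in Theorem~\ref{Relations}.

The closest earlier work is the following. Oh \cite{Oh} and Benoist and Miquel \cite{BM} proved arithmeticity theorems for discrete subgroups of Lie groups which contain horospherical lattices. There the ambient Lie group is given, whereas here it has to be produced. A different characterization of arithmetic groups, through the profinite completion, is due to Lubotzky and Venkataramana \cite{LV}. The recovery of a ring from commutator relations is classical; see \cite{Shi}, and \cite{Vor1} for groups without Weyl elements. Voronetsky \cite{Vor2} presents the relative Steinberg groups of an ideal, using a larger, infinite family of generators. Our proof uses the Dennis--Vaserstein decomposition from the stability theory of $K_2$ \cite{ST}, and a commutator argument of Vaserstein and Tits \cite{Vas,Tits}. The idea of studying finite quotients through Steinberg groups of finite rings comes from the congruence subgroup problem; see \cite{KN,Sta}. The difficulty in our setting is that only elementary units of level $m$ are available, and the Steinberg relations among them define a group with large virtually free quotients. We isolate a normal subgroup on which the classical arguments work, and show that (R3) makes its index finite.

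\medskip

The paper is arranged as follows. Section 1 collects the known results that we use and recovers $D$ from a Steinberg system. Section 2 contains the easy implications. Section 3 is the core of the paper: it bounds the kernel of the natural representation of the Steinberg group of level $m$. In Section 4 we deduce that each of (B) and (C) implies (A). In Section 5 we prove Theorem~\ref{Relations} and that (D) implies (A). Section 6 deals with group rings.

\section{Preliminaries}

Throughout, $n\ge3$, $D$ is a finite dimensional rational division algebra and $\OO$ is a $\Z$-order in $D$. We write $\SL_n(\OO)$ for the group of elements of reduced norm one in $M_n(\OO)$. We put $\OO_p=\OO\otimes\Z_p$ and $\widehat\OO=\prod_p\OO_p$.

Let $I$ be an ideal of a ring $\Lambda$. The group $S_n(I)$ has generators $x_{ij}(a)$, for $i\ne j$ and $a\in I$, and relations
$$x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad (x_{ij}(a),x_{jk}(b))=x_{ik}(ab)\quad(i\ne k),$$
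$$(x_{ij}(a),x_{kl}(b))=1\quad (j\ne k,\ i\ne l).$$
For an ideal $J\subseteq I$ we put $X_{ij}(J)=\{x_{ij}(a)\mid a\in J\}$. Let $\pi:S_n(I)\to\GL_n(\Lambda)$ be the homomorphism with $\pi(x_{ij}(a))=1+ae_{ij}$. We keep the letter $\pi$ for the maps induced on quotients and completions.

A row $(a_1,\dots,a_r)$ over $\Lambda$ is {\em unimodular} if $\sum a_i\Lambda=\Lambda$. The ring has {\em stable rank} at most $s$ if, for every unimodular row $(a_1,\dots,a_{r+1})$ with $r\ge s$, some row $(a_1+a_{r+1}t_1,\dots,a_r+a_{r+1}t_r)$ is unimodular. Finite rings have stable rank at most $1$, and orders have stable rank at most $2$ \cite{Bass}.

\begin{proposition}\label{Known}
Let $U$ be a subgroup of finite index in $\SL_n(\OO)$.
\begin{enumerate}
\item For every $m\ge1$ the group $E_n(m\OO)$ has finite index in $\SL_n(\OO)$. It is torsion-free if $m\ge3$.
\item $U$ is finitely presented, and every normal subgroup of $U$ is finite or has finite index. If $U$ is torsion-free then it has trivial centre and finite outer automorphism group.
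\item If $n\ge4$ then $H_2(U,\Z)$ is finite.
\item If $W$ is a compact open subgroup of $\SL_n(D\otimes\Q_p)$ then the profinite homology group $H_2(W,\widehat\Z)$ is finite.
\item For all but finitely many primes $p$, the map $\pi$ is injective on $S_n(\OO/p^k\OO)$ for all $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The first statement is due to Bass and Vaserstein \cite{Bass,Vas}; see also \cite{JRbook}. The second is Minkowski's lemma.

2. The group $U$ is an irreducible arithmetic lattice in $\SL_n(D\otimes\R)$. This Lie group is a product of groups $\SL_r(F)$, where $r\ge n$ and $F$ is $\R$, $\C$ or the real quaternions. The statements follow from \cite{BoS}, the normal subgroup theorem and strong rigidity \cite{Mar}.

3. Bader and Sauer \cite{BS} prove the following. For an irreducible lattice in a connected semisimple Lie group with finite centre and no compact factors, restriction from continuous cohomology with coefficients in $\C$ is an isomorphism in all degrees below the real rank. Here the rank is at least $3$. No factor is of Hermitian type, so the continuous cohomology vanishes in degree $2$. Thus $H_2(U,\Z)$ is torsion, and it is finitely generated by 2.

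4. Let $W_0$ be an open normal pro-$p$ subgroup of $W$. For a prime $\ell\ne p$ we have $H_2(W,\Z_\ell)=H_2(W/W_0,\Z_\ell)$. These groups are finite, and almost all are zero. The $\Z_p$-module $H_2(W,\Z_p)$ is finitely generated. By Lazard's theorem \cite{Laz} its rank is at most the dimension of the second cohomology of the Lie algebra of $W$. This is zero because the Lie algebra is semisimple.

5. For almost all $p$, the ring $\OO_p$ is a product of matrix rings over rings of integers of unramified extensions of $\Q_p$. If moreover $p$ is odd, then $K_2(\OO/p^k\OO)=0$ by Morita invariance and \cite{DS}. For a ring $\Lambda$ of stable rank at most $n-2$, the kernel of $\pi$ on $S_n(\Lambda)$ embeds in $K_2(\Lambda)$ \cite{vdK,ST}. This applies to finite rings since $n\ge3$.
\end{proof}

By (S1), the commutator map $X_{ij}\times X_{jk}\to X_{ik}$ of a Steinberg system is bi-additive. We put $V_{ij}=X_{ij}\otimes\Q$ and write the bilinear extension $V_{ij}\times V_{jk}\to V_{ik}$ as a product, which we call the product of type $(i,j,k)$.

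\begin{lemma}\label{Coord}
Every Steinberg system is over a division algebra $D$. Moreover, the spaces $V_{ij}$ can be identified with $D$ so that all the products become the multiplication of $D$.
\end{lemma}

\begin{proof}
By (S2) the products have no zero divisors. So all the $V_{ij}$ have the same dimension $d$, and multiplication by a non-zero element, on either side, is bijective.

{\it Case 1: $n\ge4$.} Let $x\in X_{ij}$, $y\in X_{jk}$ and $z\in X_{kl}$, with four distinct indices. As $x$ commutes with $z$,
$$x(y,z)x\inv=((x,y)y,z)=((x,y),z)(y,z).$$
Hence the products are associative whenever the four indices are distinct.

For distinct $i,j<n$ we regard $V_{ij}$ as a space of linear maps $V_{jn}\to V_{in}$. Its non-zero elements are isomorphisms, and products with three indices less than $n$ are compositions. Let $D$ be the span of $V_{12}V_{21}$ in $\End(V_{1n})$. If $1,j,k$ are distinct and less than $n$, then $V_{1j}V_{j1}=V_{1k}V_{kj}V_{j1}=V_{1k}V_{k1}$. Therefore
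$$DV_{1j}=V_{1k}V_{k1}V_{1j}=V_{1k}V_{kj}=V_{1j}.$$
It follows that $D$ is closed under composition and that its non-zero elements are invertible. It has dimension $d$, because $Da\subseteq V_{1j}$ and $V_{12}b\subseteq D$ for non-zero $a\in V_{1j}$ and $b\in V_{21}$. So $D$ is a division algebra, and we may identify $V_{1n}$ with the left regular module $D$.

For $1<j<n$ choose $0\ne a_j\in V_{1j}$ and use it to identify $V_{jn}$ with $V_{1n}$. We have $V_{1j}=Da_j$, $a_jV_{j1}=D$ and $a_iV_{ij}=Da_j$. Thus every $V_{ij}$ with $i,j<n$ becomes $D$, acting by left multiplication. This settles the products of type $(i,j,k)$ with $i,j<n$.

Now let $v\in V_{nj}$. For $i\notin\{j,n\}$ let $f_i:D=V_{in}\to V_{ij}=D$ be given by $w\mapsto wv$. There are at least two such indices. For two distinct ones, $i$ and $k$, associativity gives $f_k(aw)=af_i(w)$ for all $a,w\in D$. So all the $f_i$ are right multiplication by one and the same element of $D$, which we identify with $v$. This settles the type $(i,n,j)$. The type $(n,i,j)$ follows from $w(vb)=(wv)b$, where $v\in V_{ni}$, $b\in V_{ij}$, $w\in V_{kn}$ and $k\notin\{i,j,n\}$.

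{\it Case 2: $n=3$.} The maps $x\mapsto(xc)e$ of $V_{13}$, with $c\in V_{32}$ and $e\in V_{23}$, send any non-zero vector to any other. So their centralizer $D$ in $\End(V_{13})$ is a division algebra of dimension at most $d$. By the first law in (S3) it contains the maps $x\mapsto a(bx)$, with $a\in V_{12}$ and $b\in V_{21}$. For fixed $b\ne0$ these already form a space of dimension $d$. Hence they exhaust $D$, and we may identify $V_{13}$ with the left regular module $D$.

Fix $0\ne a_0\in V_{12}$. Identify $y\in V_{23}$ with $a_0y$, and $b\in V_{21}$ with the map $x\mapsto a_0(bx)$. Let $b_0\in V_{21}$ correspond to $1$, and identify $a\in V_{12}$ with the map $x\mapsto a(b_0x)$. This settles the types $(2,1,3)$ and $(1,2,3)$.

For $c\in V_{32}$, the map $x\mapsto xc$ from $V_{13}=D$ to $V_{12}=D$ commutes with left multiplications. This is the first law in (S3) with last factor $1\in V_{23}$. So the map is right multiplication by an element of $D$, which we identify with $c$. The same law with the indices $1$ and $2$ interchanged identifies $V_{31}$ with $D$. This settles the types $(1,3,2)$ and $(2,3,1)$. Finally, put $a=b=e=1$ in the second law, for $(i,j,k)=(1,2,3)$ and for $(i,j,k)=(2,1,3)$. This settles the types $(3,1,2)$ and $(3,2,1)$.
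\end{proof}

\section{(A) implies (B), (C) and (D)}

Let $U$ be a generic unit group of $M_n(D)$ of finite index in $\Gamma$. Since $U$ is residually finite, so is $\Gamma$. The groups $U$ and $\SL_n(\OO)$ are commensurable. Hence $U$ contains $E_n(m\OO)$ for some $m$, with finite index by Proposition~\ref{Known}.

The subgroups $X_{ij}=1+m\OO e_{ij}$ form a Steinberg system over $D$. Their $N$-th powers generate $E_n(Nm\OO)$, so the system is exhaustive. This proves (B).

By statement 2 of Proposition~\ref{Known}, no subgroup of finite index of $U$ has two infinite normal subgroups with trivial intersection. So $\Gamma$ is virtually indecomposable, and (C) holds.

For (D) it suffices to check that the units $1+mbe_{ij}$ satisfy (R1), (R2) and (R3). The first two are clear. Put $\tau=1+e_{kj}$. The matrices corresponding to $u(a)$ and $v(b)$ are
$$1+ma(e_{ij}-e_{ik})=\tau(1-mae_{ik})\tau\inv,\qquad 1+mb(e_{ji}+e_{ki})=\tau(1+mbe_{ji})\tau\inv.$$
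They lie in a conjugate of $\GEN{X_{ji},X_{ik}}$, which is nilpotent of class two. So (R3) holds. This also proves the first statement of Theorem~\ref{Relations}.

\section{The Steinberg group of level $m$}

We begin with two lemmas on commutators. For the first, let $\Gamma$ be a group generated by abelian subgroups $X_{ij}$ which satisfy (S1) and $(X_{ij},X_{jk})\subseteq X_{ik}$ for distinct $i,j,k$. We call a family of subgroups $Y_{ij}\le X_{ij}$ an {\em ideal} if $(X_{ij},Y_{jk})$ and $(Y_{ij},X_{jk})$ are contained in $Y_{ik}$ for all distinct $i,j,k$.

\begin{lemma}\label{Normal}
Let $(Y_{ij})$ and $(Y'_{ij})$ be ideals such that $Y'_{ij}\subseteq(Y_{ik},Y_{kj})$ for all distinct $i,j,k$.
\begin{enumerate}
\item The normal closure of the $Y'_{ij}$ in $\Gamma$ is generated by the elements $gyg\inv$ with $y\in Y'_{ij}$ and $g\in\GEN{X_{ij},X_{ji}}$, for all $i\ne j$.
\item Each such element belongs to $\GEN{Y_{ik},Y_{jk},Y_{ki},Y_{kj}}$, for every $k\ne i,j$.
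\end{enumerate}
In particular this normal closure lies in the group generated by the $Y_{ij}$.
\end{lemma}

\begin{proof}
The group $L=\GEN{X_{ij},X_{ji}}$ normalizes the abelian groups $X_{ik}X_{jk}$ and $X_{ki}X_{kj}$. It also normalizes the corresponding subgroups formed from either ideal. Let $z=gyg\inv$ be as in the statement.

1. The element $y$ acts trivially on $X_{ik}X_{jk}/Y'_{ik}Y'_{jk}$ and on $X_{ki}X_{kj}/Y'_{ki}Y'_{kj}$, and hence so does $z$. Let $x\in X_{rs}$. If $\{r,s\}=\{i,j\}$ then $xzx\inv$ has the same form as $z$. If the two sets of indices are disjoint then $x$ commutes with $z$. Otherwise $(x,z)$ lies in $Y'_{ik}Y'_{jk}$ or in $Y'_{ki}Y'_{kj}$ for some $k$. So the group generated by all the elements $z$ is normal.

2. The element $y$ lies in $(Y_{ik},Y_{kj})$. Conjugating by $g$ gives $z\in(Y_{ik}Y_{jk},Y_{ki}Y_{kj})$.
\end{proof}

The next lemma uses the Dennis--Vaserstein decomposition. The point is that the decomposition holds with generators of level $I$ only, provided that one of the groups $X_{ij}(I)$ is left out.

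\begin{lemma}\label{Central}
Let $I$ be an ideal of a ring $\Lambda$ of stable rank at most $n-2$. Let $H$ be the normal closure in $S_n(I)$ of the groups $X_{ij}(I^2)$. Then $H\cap\ker\pi$ is central in $S_n(I)$.
\end{lemma}

\begin{proof}
Write $X_{ij}=X_{ij}(I)$ and put
$$A=\GEN{X_{ij}\mid i\ne n},\qquad B=\GEN{X_{ij}\mid j\ne1},\qquad \Omega=AX_{n1}B.$$
The group $L=\GEN{X_{ij}\mid i,j\ne n}$ normalizes the abelian groups $C=\prod_iX_{in}$ and $R=\prod_jX_{nj}$, and $A=CL$.

We claim that $X_{nk}\Omega\subseteq\Omega$ for $1<k<n$. Let $g=\alpha x_{n1}(r)\beta$ with $\alpha\in A$ and $\beta\in B$. For $1<j<n$ and $t\in I$ the defining relations give
\begin{eqnarray*}
x_{n1}(r)&=&x_{1j}(t)\cdot x_{n1}(r)\cdot x_{nj}(rt)x_{1j}(-t),\\
x_{n1}(r)&=&x_{jn}(t)x_{j1}(-tr)\cdot x_{n1}(r)\cdot x_{jn}(-t).
\end{eqnarray*}
So, after changing $\beta$, we may multiply $\alpha$ on the right by $x_{1j}(t)$ or by $x_{jn}(t)x_{j1}(-tr)$. Let $(a_1,\dots,a_n)$ be the $k$-th row of $\pi(\alpha)$. The first move adds $a_1t$ to $a_j$. The second adds $a_jt$ to $a_n$ and does not change $a_2,\dots,a_{n-1}$.

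The last row of $\pi(\alpha)$ is $(0,\dots,0,1)$, so $\sum_{j<n}a_j\lambda_j=1$ for some $\lambda_j\in\Lambda$. Multiplying this on the right by $1-a_k\in I$ shows that $(a_2,\dots,a_{n-1},a_1\nu)$ is unimodular, where $\nu=\lambda_1(1-a_k)\in I$. By the hypothesis on the stable rank, moves of the first kind make $(a_2,\dots,a_{n-1})$ unimodular. Since $a_n\in I$, moves of the second kind then make $a_n=0$.

Now write $\alpha=cl$ with $c\in C$ and $l\in L$. As $a_n=0$, the element $c$ has no component in $X_{kn}$. Hence $xcx\inv\in A$ for $x\in X_{nk}$. Moreover $l\inv xl\in R$, and $Rx_{n1}(r)\subseteq R\subseteq X_{n1}B$. Therefore
$$xg=(xcx\inv)\,l\,(l\inv xl)\,x_{n1}(r)\,\beta\in\Omega,$$
which proves the claim.

It follows that $\Omega$ contains the group $S'$ generated by all the $X_{ij}$ except $X_{n1}$. Apply Lemma~\ref{Normal} to the ideals $X_{ij}(I)$ and $X_{ij}(I^2)$. The generators of $H$ with $\{i,j\}\ne\{1,n\}$ clearly lie in $S'$, and the others do by statement 2 of that lemma. So $H\subseteq\Omega$.

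Let $\kappa=\alpha x_{n1}(r)\beta\in H\cap\ker\pi$. The first column of $\pi(\beta)$ and the last row of $\pi(\alpha)$ are those of the identity matrix. Comparing the $(n,1)$ entries in $\pi(\alpha)\inv=(1+re_{n1})\pi(\beta)$ gives $r=0$. Thus $\pi(\alpha)=\pi(\beta)\inv$ has both its first column and its last row equal to those of the identity. So it commutes with $\pi(X_{1n})$. The group $A$ normalizes $C$, which contains $X_{1n}$ and on which $\pi$ is injective. Hence $\alpha$ centralizes $X_{1n}$. In the same way, using $\prod_jX_{1j}$, so does $\beta$. Therefore $\kappa$ centralizes $X_{1n}$.

Permutations of the indices give automorphisms of $S_n(I)$ which preserve $H\cap\ker\pi$. So this group centralizes every $X_{ij}$.
\end{proof}

For the rest of the section we fix $m\ge1$. Let $S=S_n(m\OO)$, let $H$ be the normal closure in $S$ of the groups $X_{ij}(m^2\OO)$, and let $K=H\cap\ker\pi$.

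\begin{proposition}\label{Exponent}
\begin{enumerate}
\item If $n\ge4$ then $K$ is central in $S$ and has finite exponent.
\item For all $n\ge3$, the image of $K$ in the profinite completion $\widehat S$ is central and has finite exponent.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Centrality follows from Lemma~\ref{Central}, as $\OO$ has stable rank at most $2$. So there is an exact sequence
$$H_2(\pi(H),\Z)\to K\to H/H'.$$
The group $\pi(H)$ contains $E_n(m^2\OO)$, so the left hand term is finite by Proposition~\ref{Known}. The right hand term has exponent dividing $m^2$, because $H$ is generated by conjugates of the elements $x_{ij}(m^2a)$ and
\begin{equation}\label{power}
x_{ij}(m^2a)^{m^2}=(x_{ik}(m^2a),x_{kj}(m^2)).
\end{equation}

2. By continuity we obtain elements $x_{ij}(a)\in\widehat S$, for $a\in m\widehat\OO$, which satisfy the defining relations of $S_n(m\widehat\OO)$. We also obtain a homomorphism $\pi:\widehat S\to\GL_n(\widehat\OO)$. Let $\overline H$ be the closure of the image of $H$, and put $Z=\overline H\cap\ker\pi$. We show in three steps that $Z$ is central and has finite exponent.

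{\it Step 1: $Z$ is central.} Let $z\in Z$ and let $N$ be an open normal subgroup of $\widehat S$. Choose a multiple $M$ of $m$ such that $N$ contains all the $X_{ij}(M\OO)$, and put $\Lambda=\OO/M\OO$. Then $S\to\widehat S/N$ factors through $S_n(m\Lambda)$. By density there is $h\in H$ with $h\equiv z$ modulo $N$ and $\pi(h)\equiv1$ modulo $M$. The finite ring $\Lambda$ has stable rank at most $1\le n-2$. By Lemma~\ref{Central}, the image of $h$ in $S_n(m\Lambda)$ is central. Hence $z$ is central modulo $N$. This holds for every $N$.

{\it Step 2: separating the primes.} Let $H_p$ be the closed normal subgroup of $\widehat S$ generated by the $X_{ij}(m^2\OO_p)$. We apply Lemma~\ref{Normal} in the dense subgroup generated by the $X_{ij}(m\widehat\OO)$. It shows that $H_p$ lies in the closed subgroup generated by the $X_{ij}(m\OO_p)$.

Let $q\ne p$ be another prime, so that $\OO_p\OO_q=0$. Then $X_{ij}(m\OO_p)$ commutes with $X_{kl}(m\OO_q)$ unless $(k,l)=(j,i)$. As $X_{ij}(m^2\OO_p)\subseteq(X_{ik}(m\OO_p),X_{kj}(m\OO_p))$, this smaller group also commutes with $X_{ji}(m\OO_q)$. So the normal subgroup $H_q$ centralizes every $X_{ij}(m^2\OO_p)$, and therefore it centralizes $H_p$.

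Every open normal subgroup of $\widehat S$ contains almost all the $H_p$. Hence multiplication defines a continuous epimorphism $\prod_pH_p\to\overline H$. Moreover $\pi(H_p)$ lies in the factor $\GL_n(\OO_p)$ of $\GL_n(\widehat\OO)$. Consequently $Z$ is the image of $\prod_pZ_p$, where $Z_p=H_p\cap\ker\pi$.

{\it Step 3: the groups $Z_p$.} Suppose first that $p$ does not divide $m$ and satisfies statement 5 of Proposition~\ref{Known}. Let $z\in Z_p$ and let $N$ be an open normal subgroup of $\widehat S$. Choose $k$ such that $N$ contains all the $X_{ij}(p^k\OO_p)$. By Step 2 there is a word $h$ in the $X_{ij}(\OO_p)$ with $h\equiv z$ modulo $N$ and $\pi(h)\equiv1$ modulo $p^k$. This word is trivial in $S_n(\OO/p^k\OO)$, and hence in $\widehat S/N$. Thus $Z_p=1$.

Only finitely many primes remain, and it suffices to show that $Z_p$ has finite exponent for each of them. The compact group $\pi(H_p)$ is open in $\SL_n(D\otimes\Q_p)$, since its Lie algebra contains all the spaces $(D\otimes\Q_p)e_{ij}$ with $i\ne j$. By Step 1 there is an exact sequence
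$$H_2(\pi(H_p),\widehat\Z)\to Z_p\to H_p/\overline{H_p'}.$$
The left hand term is finite by Proposition~\ref{Known}. The right hand term has exponent dividing $m^2$, by (\ref{power}) applied in $\OO_p$.
\end{proof}

\begin{corollary}\label{Finite}
Let $\overline S$ be a quotient of $S$ through which $\pi$ factors. Assume that $n\ge4$ or that $\overline S$ is residually finite. Let $\Theta$ be a finitely generated subgroup of the image of $H$ in $\overline S$ which contains the images of all the $X_{ij}(m^2\OO)$. Then $\Theta\cap\ker\pi$ is finite and central.
\end{corollary}

\begin{proof}
The group $\Theta\cap\ker\pi$ lies in the image of $K$. So it is central and has finite exponent, by Proposition~\ref{Exponent}. The group $\pi(\Theta)$ has finite index in $\SL_n(\OO)$ and hence is finitely presented. Therefore $\Theta\cap\ker\pi$ is finitely generated as a normal subgroup of $\Theta$. Being central, it is finitely generated, and so it is finite.
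\end{proof}

\section{(B) implies (A), and (C) implies (A)}

That (B) implies (A) follows at once from the first statement of the next theorem.

\begin{theorem}\label{Powers}
Let $(X_{ij})$ be a Steinberg system of size $n$ over $D$ in a group $\Gamma$. Let $\Gamma_N$ denote the subgroup generated by the powers $X_{ij}^N$. The following statements hold for all multiples $N$ of a suitable positive integer.
\begin{enumerate}
\item If $\Gamma$ is residually finite then $\Gamma_N$ is isomorphic to a torsion-free generic unit group of $M_n(D)$.
\item If $n\ge4$ then $\Gamma_N$ is a central extension, with finite kernel, of a generic unit group of $M_n(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{Coord} we may regard each $X_{ij}$ as a full lattice in $D$, with commutation given by multiplication. Choose an order $\OO$ and an integer $m$ such that $m\OO\subseteq X_{ij}$ for all $i\ne j$. The inclusions define a homomorphism $\varphi:S=S_n(m\OO)\to\Gamma$ which is injective on each $X_{ij}(m\OO)$.

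Let $\overline S$ be the image of $(\varphi,\pi):S\to\Gamma\times\GL_n(\OO)$. We view $\varphi$ and $\pi$ as maps on $\overline S$, where their kernels have trivial intersection. If $\Gamma$ is residually finite then so is $\overline S$. For a multiple $M$ of $m^2$, let $\Theta_M$ be the subgroup of $\overline S$ generated by the $X_{ij}(M\OO)$. In both cases of the theorem, Corollary~\ref{Finite} shows that $F=\Theta_{m^2}\cap\ker\pi$ is finite and central.

Let $M\ge3$. We claim that $\varphi$ is injective on $\Theta_M$. The map $\pi$ embeds $\Theta_M\cap\ker\varphi$ as a normal subgroup of the torsion-free group $E_n(M\OO)$. By Proposition~\ref{Known}, the image is trivial or has finite index. In the latter case $\Theta_M\cap\ker\varphi$ has finite index in $\Theta_M$, because $F$ is finite. It then contains a non-trivial element of $X_{12}(M\OO)$, which is impossible. This proves the claim.

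So $\varphi(\Theta_M)$ is a central extension of $E_n(M\OO)$ by the finite group $F\cap\Theta_M$. If $\Gamma$ is residually finite then $\overline S$ has a normal subgroup of finite index meeting $F$ trivially. It contains $\Theta_M$ for suitable $M$, and then $\varphi(\Theta_M)\cong E_n(M\OO)$.

Fix such an $M$ in case 1, and any multiple $M\ge3$ of $m^2$ in case 2. If $N$ is sufficiently divisible then $\Gamma_N\subseteq\varphi(\Theta_M)$. On the other hand, $\Gamma_N$ contains $\varphi(\Theta_{M'})$ for some multiple $M'$ of $M$. As $E_n(M'\OO)$ has finite index in $\SL_n(\OO)$, both statements follow.
\end{proof}

Now assume (C). After passing to a subgroup of finite index we may suppose that $\Gamma$ is generated by the Steinberg system. Choose $N$ as in Theorem~\ref{Powers}. By (S2), the group $(X_{ik}^N,X_{kj}^N)$ has finite index in $X_{ij}$. So there is a multiple $N'$ of $N$ with $X_{ij}^{N'}\subseteq(X_{ik}^N,X_{kj}^N)$ for all distinct $i,j,k$.

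Both $(X_{ij}^N)$ and $(X_{ij}^{N'})$ are ideals. By Lemma~\ref{Normal}, the normal closure $U$ of $\Gamma_{N'}$ in $\Gamma$ lies in $\Gamma_N$. Under the isomorphism in the proof of Theorem~\ref{Powers}, $\Gamma_{N'}$ has finite index in $\Gamma_N$. Hence $U$ is isomorphic to a torsion-free generic unit group of $M_n(D)$.

By Proposition~\ref{Known}, $U$ has trivial centre and finite outer automorphism group. So $U\times{\rm C}_\Gamma(U)$ has finite index in $\Gamma$. Since $\Gamma$ is virtually indecomposable, the centralizer ${\rm C}_\Gamma(U)$ is finite. Thus $U$ has finite index in $\Gamma$, which proves (A).

\section{The relations, and (D) implies (A)}

Let $P=P_n(\OO,m)$. Since the commutator maps are bi-additive, (R1) and (R2) present $S=S_n(m\OO)$, with $y_{ij}(a)=x_{ij}(ma)$. So $P$ is the quotient of $S$ by the relations (R3). Let $H_P$ be the image in $P$ of the normal subgroup $H$ of Section 3.

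\begin{lemma}\label{Index}
$H_P$ has finite index in $P$.
\end{lemma}

\begin{proof}
We work in $P/H_P$. Let $F_{ij}=F_{ji}$ be the subgroup generated by the $y_{ij}(b)$ and the $y_{ji}(b)$. By (R1) and (R2), these subgroups commute elementwise for distinct pairs $\{i,j\}$. Together they generate $P/H_P$, so it is enough to prove that each of them is finite.

Choose $k\ne i,j$. Each of $u(a)$ and $v(b)$ is the product of an element of $F_{ij}$ and an element of $F_{ik}$. So the relations (R3) say that the elements
$$((y_{ij}(a),y_{ji}(b)),y_{ij}(c))\quad\mbox{and}\quad((y_{ij}(a),y_{ji}(b)),y_{ji}(c))$$
are equal to certain elements of $F_{ik}$. In particular they are central in $F_{ij}$. Thus in $F_{ij}/Z(F_{ij})$ the commutator of any two generators is central, and $F_{ij}$ is nilpotent of class at most $3$. It is generated by finitely many elements of order dividing $m$, so it is finite.
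\end{proof}

\noindent{\bf Proof of Theorem~\ref{Relations}.}
We saw in Section 2 that $\pi$ factors through $P$. Let $\overline P$ be $P$ itself if $n\ge4$, and its largest residually finite quotient if $n=3$. As $\GL_n(\OO)$ is residually finite, $\pi$ factors through $\overline P$. By Lemma~\ref{Index}, the image $\Theta$ of $H$ in $\overline P$ has finite index. In particular $\Theta$ is finitely generated, and $\Theta\cap\ker\pi$ is finite by Corollary~\ref{Finite}. Hence the kernel of $\pi$ on $\overline P$ is finite. $\qed$

\bigskip

We can now finish the proof of Theorem~\ref{Main}. Assume (D), and let $Q$ be the largest residually finite quotient of $P$. Some subgroup of finite index of $\Gamma$ is isomorphic to $Q/T$, where $T$ is a normal subgroup of infinite index. By Theorem~\ref{Relations}, the map $\pi:Q\to E_n(m\OO)$ has finite kernel. So $\pi(T)$ is a normal subgroup of infinite index, and it is finite by Proposition~\ref{Known}. Hence $T$ is finite. As $Q$ is residually finite, it has a subgroup of finite index which meets both $T$ and $\ker\pi$ trivially. This subgroup embeds with finite index in $\Gamma$ and in $E_n(m\OO)$. So (A) holds. $\qed$

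\begin{remark}\label{Three}
{\rm For $n=3$, residual finiteness cannot be dropped from (D) or from Theorem~\ref{Relations}. Let $p$ be an odd prime and $U$ the principal congruence subgroup of level $p$ in $\SL_3(\Z)$. It has cohomological dimension $3$, Euler characteristic $0$ \cite{Har} and first Betti number $0$. So its Betti numbers satisfy $b_2=b_3-1$. By \cite{LS}, the top cohomology of $U$ maps onto the Steinberg module of $\SL_3(\Z/p\Z)$, which has rank $p^3$. Hence $b_2(E_3(p\Z))\ge b_2(U)\ge p^3-1$.

On the other hand, $b_2(P_3(\Z,p))$ is at most the number of defining relations, which does not depend on $p$. So for large $p$ the kernel of $P_3(\Z,p)\to E_3(p\Z)$ is infinite. By Theorem~\ref{Relations}, the group $P_3(\Z,p)$ is then not residually finite.}
\end{remark}

\section{Integral group rings}

We prove Corollary~\ref{GroupRings}. For each simple component of $\Q G$ choose an order $R$, and let $R^1$ be its group of elements of reduced norm one. Then $\Z G^*$ is commensurable with the direct product of $Z(\Z G)^*$ and the groups $R^1$. The group $R^1$ is finite if the component is a field or a totally definite quaternion algebra, and it is not virtually abelian otherwise \cite{Seh,JRbook}.

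Assume (b), and let $m$ and the orders $\OO_s$ be as in the statement. The groups $E_{n_s}(m\OO_s)$ lie in $\Z G^*$. They belong to different components and have trivial centre, so together with $Z(\Z G)^*$ they generate their direct product. This product has finite index by Proposition~\ref{Known}. Since $Z(\Z G)^*$ is a finitely generated abelian group, (a) follows from Section 2.

Conversely, assume (a), and let $M_r(D)$ be a simple quotient of $\Q G$ with $r\le2$. Every nilpotent subgroup of $\GL_r(D)$ is virtually abelian. Indeed, the identity component of its Zariski closure is the direct product of a torus and a unipotent group. The unipotent subgroups of $\GL_r(D)$ are conjugate to unitriangular groups and hence are abelian.

Let $T$ be one of the direct factors in (a), with exhaustive system $(X_{ij})$. The group $\GEN{X_{ik},X_{kj}}$ is nilpotent, so for some $N$ the group $(X_{ik}^N,X_{kj}^N)$ has trivial image in $\GL_r(D)$. This group has finite index in $X_{ij}$. So some powers of all the $X_{ij}$ have trivial image, and the image of $T$ is finite. It follows that the image of $\Z G^*$ in $\GL_r(D)$ is virtually abelian. Hence so is $R^1$, and $M_r(D)$ is a field or a totally definite quaternion algebra. This proves (b).

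It remains to check (b) for the three families. A non-abelian finite simple group contains a Klein four-group, by the theorems of Feit--Thompson, Burnside and Brauer--Suzuki. A four-group in $\GL_r(D)$, with $r\le2$, can be diagonalized with entries $\pm1$. So $r=2$ and it contains the central element $-1$. Hence a non-abelian simple group does not embed in $\GL_r(D)$, and (b) holds.

For a nilpotent group of odd order, the simple components are matrix algebras over fields, by a theorem of Roquette (see \cite{JRbook}). The sizes of the matrices are character degrees and so are odd.

For a symmetric group of degree at least $5$, the simple components are $\Q$ and algebras $M_n(\Q)$ with $n\ge4$. In this last case (R1), (R2) and (R3) determine every non-central factor up to a finite kernel, with no appeal to residual finiteness. $\qed$

\end{document}
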